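\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}

\begin{document}

\title{From the Largest Nucleus to All Nuclei Without Assuming Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nucleation barriers derive from the size distribution $p_a$ of all nuclei, whereas biased simulations usually deliver the distribution $p_l$ of the largest one.
The formula used to convert $p_l$ into $p_a$ treats the nuclei as independent. This assumption is removed here.
An identity valid for any system isolates the factor missing from the formula.
For the attractive lattice gas at equilibrium, at any temperature and density, the formula is proved to be an upper bound on the number of nuclei of every size, and a lower bound is obtained from $p_l$ alone.
At weak supersaturation, the bounds extend to the metastable phase, beyond the classical critical size, in two dimensions for $T\le0.999\,T_c$ and in higher dimensions at low temperature.
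The error at the critical size is exponentially small in the classical barrier height, however large the box.
An error bound is also given for dilute off-lattice vapors.
\end{abstract}

\maketitle

A metastable phase decays when a fluctuation produces a nucleus of the stable phase large enough to keep growing.
The rate of this event is governed by the free energy of a nucleus of size $s$,
\begin{equation}
W(s)=-kT\ln[n(s)/V], \label{eq_W}
\end{equation}
where $kT$ is the thermal energy and $n(s)$ is the mean number of such nuclei in the volume $V$.
Once normalized, $n(s)$ is the size distribution $p_a(s)$ of \emph{any} nucleus.

Since critical nuclei are too rare for direct sampling, simulations are commonly biased on the size of the \emph{largest} nucleus \cite{Torrie,tenWolde}.
They yield its distribution $p_l$ and the cumulative distribution function (CDF) $P_l(s)=\sum_{m\le s}p_l(m)$.
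Unless all nuclei are recorded and reweighted \cite{Auer}, $n(s)$ must then be inferred from $p_l$.
For a long time this was done by matching the two distributions at some size $s_0$, a procedure whose weaknesses are analyzed in Ref.~\cite{Goswami}.
Puibasset \cite{P22} showed that if the nuclei have independent sizes and a Poisson distributed number, then $n(s)$ equals
\begin{equation}
h(s)=\ln P_l(s)-\ln P_l(s-1). \label{eq_h}
\end{equation}
The same statistics had been used earlier to express $p_l$ in terms of $n$ \cite{Leitold}.

Equation~(\ref{eq_h}) has since been applied to freezing and melting \cite{Porion} and to nucleation rates in plasmas \cite{Arnold}.
Its premise, however, is only approximate. Small bubbles in a liquid occur in correlated groups \cite{P23}, and dense populations of nuclei depart from the Poisson law by an amount that persists in large systems \cite{Porion}.
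Poisson and Gumbel laws have been proved for large clusters in stable phases \cite{Ferrari,Hofstad,Kager}, but they do not cover abundant nuclei or critical ones.
To our knowledge, three questions are thus unanswered: (i) what is the sign of the error in Eq.~(\ref{eq_h}), (ii) can it be bounded from $p_l$ itself, and (iii) does it remain small at the top of the barrier in a box that holds arbitrarily many nuclei?
Equations~(\ref{eq_bracket}), (\ref{eq_metaB}) and (\ref{eq_metaA}) below answer them for the standard lattice model of nucleation.

This model is the lattice gas in a periodic box $\Lambda$ of $V=L^d$ sites, $L\ge3$.
A set $\sigma$ of occupied sites has the weight $w(\sigma)=z^{|\sigma|}e^{JE(\sigma)}$, where $z$ is the activity, $E(\sigma)$ counts the occupied nearest-neighbor pairs, and $J\ge0$ is the attraction in units of $kT$.
The nuclei are the connected clusters of $\sigma$. Exchanging occupied and vacant sites turns condensation into cavitation.
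We write $C_x$ for the nucleus containing the site $x$, with $|C_x|=0$ if $x$ is vacant, and $\bar C$ for a set $C$ together with its neighbors.
A connected set of $s$ sites has at least $s-1$ internal bonds, so that
\begin{equation}
|\bar C|\le v_s=(2d-1)s+2 .
\end{equation}

Two ensembles are considered. The \emph{equilibrium} ensemble contains all configurations, and we then set $b=\infty$.
The \emph{metastable} ensemble is restricted, as usual \cite{Penrose,CCO}, to nuclei of size at most $b$, an integer smaller than $V$.
It also excludes nuclei that span the box, \textit{i.e.} do not fit in a cube of edge $L-1$. This last condition is void if $L>b$.

We begin with an identity that requires no model.
To handle nuclei of equal size, define for real $u\ge0$
\begin{equation}
f_u(m)=\min\{1,\max(0,u+1-m)\},
\end{equation}
and let $F_u$ be the product of $f_u(|C|)$ over the nuclei of a configuration.
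The average $P_l(u)=\langle F_u\rangle$ interpolates the CDF between integers.
For $s-1<u<s$, the derivative $dF_u/du$ is a sum over the nuclei of size $s$, each term being the product over all the \emph{other} nuclei.
Let $P_l(u|s)$ be the mean of this product per nucleus of size $s$, \textit{i.e.} the CDF of the largest companion of such a nucleus.
Then $dP_l/du=n(s)P_l(u|s)$. Dividing by $P_l(u)$ and integrating gives, whenever $P_l(s-1)>0$,
\begin{equation}
n(s)=\frac{h(s)}{Y(s)},\qquad Y(s)=\int_{s-1}^{s}\frac{P_l(u|s)}{P_l(u)}\,du . \label{eq_exact}
\end{equation}
This application of Campbell's formula \cite{Daley} holds for any interactions, ensemble and cluster criterion.
For Poisson nuclei, $P_l(u|s)=P_l(u)$ and $Y=1$. In general, using $h$ for $n$ lowers $W(s)$ by $kT\ln Y(s)$.
Some physical input is needed to bound $Y$: duplicating every nucleus of one given size would change $p_a$ and leave $p_l$ intact.

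For the lattice gas, we confine the particles to a region $U\subset\Lambda$ and introduce $Z_u(U)=\sum_{\sigma\subset U}w(\sigma)F_u(\sigma)$, with averages $\langle\cdot\rangle_{u,U}$ and probabilities $\Pr_{u,U}$.
The index $u=\infty$ means $F_u\equiv1$. In the metastable case, $F_u$ is set to zero for finite $u$ when a nucleus spans the box.
The simulated system is $(u,U)=(b,\Lambda)$. Three properties will be used.

(i) The weight factorizes over nuclei. A nucleus $C\subset U$ therefore occurs with probability
\begin{equation}
w(C)F_u(C)\,Z_u(U\setminus\bar C)/Z_u(U), \label{eq_prob}
\end{equation}
and the other nuclei then form the system $(u,U\setminus\bar C)$.
Likewise, if we \emph{freeze} (condition on) all nuclei not contained in a set $B$, the others form the system $(u,B')$. Here $B'$ consists of the sites of $U\cap B$ that neither belong to nor touch a frozen nucleus.

(ii) Filling sites never increases $F_u$. Indeed, if $\sigma\subset\sigma'$ and $F_u(\sigma')>0$, all nuclei of $\sigma$ are allowed, and those of size $\lceil u\rceil$ are also nuclei of $\sigma'$.
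The probability that $x$ is vacant thus obeys
\begin{equation}
\pi_u(U,x)=\frac{Z_u(U\setminus x)}{Z_u(U)}\ge\frac{1}{1+ze^{2dJ}} . \label{eq_pi}
\end{equation}

(iii) In the unrestricted gas, an increasing and a decreasing function of $\sigma$ are negatively correlated (FKG inequality \cite{FKG}).
Let $g$ denote any nondecreasing function of $|C_x|$ with $g(0)=0$ and $g\le1$.
Both $F_u$ and the confinement are decreasing, so
\begin{equation}
\langle g\rangle_{u,U}\le\langle g\rangle_{\infty,U'}\quad\text{for }U\subset U', \label{eq_FKG}
\end{equation}
and the right-hand side increases with $z$.

Now fix $u\in[s-1,s]$ with $s\le b$, and put $q(U)=Z_u(U)/Z_b(U)$.
By property (i), $Y(s)$ is an average of $q(\Lambda\setminus\bar C)/q(\Lambda)$ over $u$ and over the nuclei $C$ of size $s$.
Removing the sites of $\bar C$ one by one writes this ratio as a product of at most $v_s$ factors
\begin{equation}
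r(U,x)=\frac{q(U\setminus x)}{q(U)}=\frac{\pi_u(U,x)}{\pi_b(U,x)} , \label{eq_r}
\end{equation}
so it suffices to bound $r$ for $x\in U$.
Sorting the configurations in $Z_u(U)$ according to $C_x$ and using Eq.~(\ref{eq_prob}), we obtain
\begin{equation}
\frac{1}{r(U,x)}=\left\langle f_u(|C_x|)\,\frac{q(U\setminus\bar C_x)}{q(U\setminus x)}\right\rangle_{b,U}, \label{eq_rec}
\end{equation}
with the convention $\bar C_x=\{x\}$ when $x$ is vacant.

Consider first equilibrium. Taking for $g$ the occupation of $x$, Eq.~(\ref{eq_FKG}) gives $r\ge1$ in every region. Hence $Y\ge1$, or $n\le h$, for every size.
The ratio inside Eq.~(\ref{eq_rec}) is itself a product of factors $r$, and is therefore at least 1.
A second use of Eq.~(\ref{eq_FKG}), with $g=1-f_u$ and $U'=\Lambda$, then gives $1/r\ge1-\theta(u)$, where by translation invariance
\begin{equation}
\theta(u)=\frac1V\sum_m[1-f_u(m)]\,m\,n(m) \label{eq_theta}
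\end{equation}
is the volume fraction of the nuclei larger than $u$.
Let $\hat\theta(u)$ be the same sum with $h$ in place of $n$. It depends only on $p_l$ and $V$, and $\theta\le\hat\theta$ because $n\le h$. We have proved
\begin{equation}
1\le Y(s)\le Y_+(s)=\int_{s-1}^{s}\frac{du}{[1-\hat\theta(u)]^{v_s}} \label{eq_bracket}
\end{equation}
for all $d$, $L$, $z$, $J\ge0$ and $s$, the upper bound requiring only $\hat\theta(s-1)<1$.
Nuclei smaller than $s$ do not enter $Y_+(s)$, however dense and correlated they are.
The volume enters only through the densities $h(m)/V$.
Summing $n\le h$ over sizes also gives $P_l(s)\le\exp[-\sum_{m>s}n(m)]$, so the Poisson expression for the CDF \cite{P22} survives as an inequality.

What happens in the metastable phase? The restriction on the sizes invalidates the FKG inequality, and the unrestricted gas cannot serve as a reference because it condenses.
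We use instead the saturated vapor, of activity $z_0=e^{-dJ}$, marked by a superscript 0.
Let $d\ge2$ and $\alpha=(d-1)/d$. We need only that its droplets pay a surface cost: for all finite $U\subset\mathbb Z^d$ and all $m\ge1$,
\begin{equation}
{\Pr}^0_{\infty,U}(|C_x|\ge m)\le Ae^{-\kappa m^\alpha}. \label{eq_H}
\end{equation}
We take $z=z_0e^{\Delta}$ and any $b<V$ such that
\begin{equation}
0\le\Delta\, b^{1/d}\le\kappa-c \label{eq_cap}
\end{equation}
for some fixed $c>0$.
In two cases, Eq.~(\ref{eq_H}) is known and Eq.~(\ref{eq_cap}) lets $b$ exceed the classical critical size at small $\Delta$.

(i) Low temperature, any $d\ge2$. At coexistence each face of an interface costs $J/2$.
The outer boundary of a nucleus of size $m$ has at least $2dm^\alpha$ faces, and at most $e^{c_dj}$ boundaries with $j$ faces surround $x$, where $c_d$ depends only on $d$.
The Peierls estimate \cite{Friedli} thus gives Eq.~(\ref{eq_H}) with $\kappa=d(J-2c_d)$.
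The classical critical cube has the edge $(d-1)J/\Delta$, which is below $\kappa/\Delta$ when $J>2dc_d$.

(ii) $d=2$, any $T<T_c$. In the random-cluster representation, the outer boundary of $C_x$ is an open dual circuit.
The probability that such a circuit surrounds $x$ and encloses an area at least $m$ is $\exp[-\kappa_W\sqrt m+o(\sqrt m)]$, where $kT\kappa_W$ is the boundary free energy of the Wulff shape of unit area \cite{Alexander,Ioffe}.
Any $\kappa<\kappa_W$ is therefore admissible.
The critical droplet has the area $(\kappa_W/2D\Delta)^2$ \cite{Schonmann}, where $D=[1-\sinh^{-4}(J/2)]^{1/8}$ is the density gap at coexistence.
It is covered when $D>1/2$, which holds for $T\le0.999\,T_c$.

Under Eqs.~(\ref{eq_H}) and (\ref{eq_cap}), we shall establish two results. First, for large $b$ and all $s\le b$,
\begin{equation}
1-\epsilon_b\le Y(s)\le(1+\epsilon_b)\,Y_+(s), \label{eq_metaB}
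\end{equation}
where the upper bound assumes $\hat\theta(s-1)\le1/2$, and $\epsilon_b$ vanishes faster than any power of $1/b$. Second, for all $s\le b$,
\begin{equation}
|\ln Y(s)|\le Ks^2\sum_{m=s}^{b}m^d\,e^{-(\kappa m^\alpha-\Delta m)} . \label{eq_metaA}
\end{equation}
The constant $K$, the sequence $\epsilon_b$ and all thresholds below depend only on $d,J,A,\kappa$ and $c$, and \emph{not} on $V$ or $\Delta$.
By Eq.~(\ref{eq_cap}), $\kappa m^\alpha-\Delta m\ge cm^\alpha$ for $m\le b$, so the error in Eq.~(\ref{eq_metaA}) is $O(e^{-cs^\alpha/2})$.
At the critical size, $s^\alpha$ is proportional to $\Delta^{1-d}$, as is the classical barrier. The error is then exponentially small in that barrier.

The derivation has four steps. Throughout, $\pi_*=1/(1+e^{dJ+\kappa})$ is a lower bound on all vacancy probabilities, by Eq.~(\ref{eq_pi}).

(i) \emph{The restriction is barely felt locally.}
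Let $B_\ell$ be the cube of edge $2\ell+1$ centered on $x$, with $\ell\ge1$, and let $\eta=\max_y\Pr_{u,U}(|C_y|>\ell)$. Then
\begin{equation}
-u\eta\le\langle g\rangle_{u,U}-\langle g\rangle_{\infty,U\cap B_\ell}\le\eta . \label{eq_local}
\end{equation}
The right inequality holds for all $u$, including $\infty$, and the left one for $|B_{2\ell}|\le u\le b$.

For the right inequality, freeze the nuclei not contained in $B_\ell$.
Either $C_x$ is frozen, which has probability at most $\eta$, or it belongs to the remaining system, to which Eq.~(\ref{eq_FKG}) applies.
For the left one, freeze the nuclei not contained in $B_{2\ell}$.
The remaining system is unrestricted, since no nucleus inside this cube is too large or spans the box.
Its region contains $U\cap B_\ell$ unless a frozen nucleus meets $B_{\ell+1}$.
Such a nucleus has more than $\ell$ sites, so this \emph{exceptional event} has probability at most $|B_{2\ell}|\eta$.
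Outside it, the conditional mean of $g$ is at least $\langle g\rangle_{\infty,U\cap B_\ell}$ by Eq.~(\ref{eq_FKG}). This proves Eq.~(\ref{eq_local}).
Below, $\ell(u)\sim u^{1/d}/4$ is the largest integer with $|B_{2\ell}|\le u$.

(ii) \emph{Large nuclei are rare in every region.}
As in earlier work on metastability \cite{CCO,Schonmann}, we compare droplets with those at coexistence. Define
\begin{equation}
t_m=\frac{2A}{\pi_*}\,m^de^{\Delta m-\kappa m^\alpha},\qquad\Theta(j)=\sum_{m=j}^bt_m .
\end{equation}
By Eq.~(\ref{eq_cap}), $\Theta(j)$ decays faster than any power of $j$, uniformly in $b$ and $\Delta$.
We claim that there is an integer $u_0$ such that
\begin{equation}
{\Pr}_{u,U}(|C_x|=m)\le t_m \label{eq_tail}
\end{equation}
for $u_0\le u\le b$, $m\ge1$, and all $U$ and $x$.
This is trivial for empty $U$. Suppose that it holds for the proper subsets of $U$.

An allowed nucleus $C\subset U$ of size $m$ containing $x$ lies in a cube $\Omega$ of edge $\min(m,L-1)$, which can be viewed as a subset of $\mathbb Z^d$.
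List the sites of $\bar C\cap U$ as $x_1=x,x_2,\dots$, and put $U_i=U\setminus\{x_1,\dots,x_{i-1}\}$.
By Eq.~(\ref{eq_prob}), the probability of $C$ is at most $e^{\Delta m}w^0(C)\prod_i\pi_u(U_i,x_i)$.
For $i\ge2$, with $\ell=\ell(u)$ and $B_\ell$ centered on $x_i$,
\begin{align}
\pi_u(U_i,x_i)&\le\pi_\infty(U_i\cap B_\ell,x_i)+u\Theta(\ell)\nonumber\\
&\le\pi^0_\infty(U_i\cap\Omega\cap B_\ell,x_i)+u\Theta(\ell)\nonumber\\
&\le\pi^0_\infty(U_i\cap\Omega,x_i)+\xi ,
\end{align}
where $\xi=u\Theta(\ell)+Ae^{-\kappa\ell^\alpha}$.
The first line uses the left side of Eq.~(\ref{eq_local}) and the induction hypothesis.
The second uses monotonicity in the region and in $z$.
The third uses the right side of Eq.~(\ref{eq_local}) at coexistence, with Eq.~(\ref{eq_H}).

Choose $u_0$ so that $\ell(u)\ge1$ and $(1+\xi/\pi_*)^{v_{\lceil u\rceil}}\le2$ for $u\ge u_0$.
Replacing each $\pi_u(U_i,x_i)$ by $\pi^0_\infty(U_i\cap\Omega,x_i)$ then costs at most a factor 2 for all $i\ge2$ together, and $1/\pi_*$ for $i=1$. Hence
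\begin{equation}
{\Pr}_{u,U}(C_x=C)\le\frac{2e^{\Delta m}}{\pi_*}\,{\Pr}^0_{\infty,U\cap\Omega}(C_x=C).
\end{equation}
At most $m^d$ cubes $\Omega$ contain $x$. Summing over $C$ with Eq.~(\ref{eq_H}) gives Eq.~(\ref{eq_tail}) and closes the induction.

(iii) \emph{The FKG inequality is almost restored.}
Take $b$ large enough that $\ell=\ell(b)\ge u_0$.
Then $\eta\le\Theta(\ell)$ for all $u\le b$: this follows from Eq.~(\ref{eq_tail}) if $u\ge u_0$, and $\eta=0$ otherwise.
Apply the right side of Eq.~(\ref{eq_local}) to $(u,U)$, its left side to $(b,U')$, and Eq.~(\ref{eq_FKG}) in between. For $U\subset U'$, this gives
\begin{equation}
\langle g\rangle_{u,U}\le\langle g\rangle_{b,U'}+\epsilon,\qquad\epsilon=(b+1)\Theta(\ell).
\end{equation}
The equilibrium argument can now be repeated with this inequality.
Equation~(\ref{eq_r}) gives $r\ge\gamma=1-\epsilon/\pi_*$, so that $Y(s)\ge\gamma^{v_s}$ and $\theta\le\gamma^{-v_b}\hat\theta$.
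Equation~(\ref{eq_rec}) then gives
\begin{equation}
1/r\ge\gamma^{v_s}\left[1-\gamma^{-v_b}\hat\theta(u)-\epsilon\right].
\end{equation}
For $\hat\theta\le1/2$, the right side is $(1-\hat\theta)[1-O(b\epsilon)]$.
Taking at most $v_s$ factors proves Eq.~(\ref{eq_metaB}), with $\epsilon_b=O(b^2\epsilon)$.

(iv) \emph{Only nuclei of size at least $s$ matter.}
Let $s>u_0$ and $u\in[s-1,s]$, and set $\ell=\ell(u)$, $B=B_{2\ell}$ and $\delta=4v_s\Theta(s)/\pi_*$.
We show by induction on $|U|$ that $|\ln r(U,x)|\le\delta$ when $s$ is large. For $x\notin U$, $r=1$, so let $x\in U$.

Let $\Gamma$ be the union of the nuclei that meet $\bar B$ without being contained in $B$, and $S=\bar B\cup\bar\Gamma$.
The other nuclei lie either in $(U\cap B)\setminus\bar\Gamma$ or in $U\setminus S$.
These two regions do not touch, and the first is unrestricted in both ensembles $u$ and $b$.
Consequently, the probability $\varphi(\Gamma)$ that $x$ is vacant given $\Gamma$ is the same in both, and
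\begin{equation}
{\Pr}_{u,U}(\Gamma)={\Pr}_{b,U}(\Gamma)\,F_u(\Gamma)\,r(U,x)\,R, \label{eq_RN}
\end{equation}
with $R=q(U\setminus S)/q(U\setminus x)$.
Put $\varphi_0=\pi_\infty(U\cap B_\ell,x)$ and $\psi=\varphi-\varphi_0$.
Equation~(\ref{eq_RN}) gives $\pi_u=\varphi_0+r\langle\psi F_u(\Gamma)R\rangle_{b,U}$, while Eq.~(\ref{eq_r}) gives $\pi_u=r(\varphi_0+\langle\psi\rangle_{b,U})$. Therefore
\begin{equation}
\frac1r-1=\frac{1}{\varphi_0}\big\langle\psi\,[1-F_u(\Gamma)R]\big\rangle_{b,U}. \label{eq_key}
\end{equation}

Three estimates control this average.
First, $\psi\le0$ outside the exceptional event of step (i), whose probability is at most $s\Theta(\ell)$, and $\langle\psi\rangle_{b,U}\ge-\Theta(\ell)$ by Eq.~(\ref{eq_local}). Since $|\psi|\le1$, it follows that $\langle|\psi|\rangle_{b,U}\le(2s+1)\Theta(\ell)$.
Second, $F_u(\Gamma)<1$ requires a nucleus of size at least $s$ to meet $\bar B$. As $|\bar B|\le v_s$, this has probability at most $v_s\Theta(s)$.
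Third, if $F_u(\Gamma)>0$ then $|S|\le v_s^2$, so $R$ is a product of at most $v_s^2$ factors $r$ belonging to proper subsets of $U$. By induction, $|1-R|\le2v_s^2\delta$ provided that $v_s^2\delta\le1$.

Using $|1-F_uR|\le(1-F_u)+F_u|1-R|$ in Eq.~(\ref{eq_key}), we find
\begin{equation}
\left|\frac1r-1\right|\le\frac\delta4+\frac{2(2s+1)v_s^2\,\Theta(\ell)}{\pi_*}\,\delta .
\end{equation}
Because $\Theta$ decays faster than any power, there is a size $s_1$ beyond which $v_s^2\delta\le1$ and the last term is at most $\delta/4$.
Then $|1/r-1|\le\delta/2\le1/2$, which implies $|\ln r|\le\delta$ and closes the induction.
Thus $|\ln Y(s)|\le v_s\delta$, which is Eq.~(\ref{eq_metaA}) for $s\ge s_1$.
For $s<s_1$, we have $\pi_*\le r\le1/\pi_*$, and the sum in Eq.~(\ref{eq_metaA}) is at least $e^{-\kappa s_1^\alpha}$. Enlarging $K$ completes the proof.

Off lattice, dilution can take the place of the FKG inequality.
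Consider a grand canonical fluid with a pair potential that is bounded below and has a finite range $r_c$, such as the truncated Lennard-Jones potential.
Nuclei are clusters of particles linked by distances up to $r_c$ \cite{Stillinger}, of size at most $b$.
Equation~(\ref{eq_prob}) still holds as a density, with $\bar C$ the union of the balls of radius $r_c$, each of volume $v$, around the particles of $C$.
Let $\rho_m$ be the integrated weight of the $m$-particle clusters per unit volume, \textit{i.e.} their density in an ideal gas of clusters.

The particle density at $x$ in the system $(u,U)$ is the integral of Eq.~(\ref{eq_prob}) over the clusters with a particle at $x$.
Let $\delta'\le\sum_{m\le b}m\rho_m$ be the supremum, over $U$ and $x$, of the absolute difference between these densities in the ensembles $u$ and $b$.
If a region $S$ is removed by sweeping a plane across it, $\ln Z$ decreases by the integral over $S$ of the current density (an identity also used in Ref.~\cite{Michelen}).
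Hence $|\ln[q(U\setminus S)/q(U)]|\le|S|\delta'$.

For a cluster of size $m<s$, the two ratios $Z(U\setminus\bar C)/Z(U)$ lie in $(0,1]$. They differ by no more than their logarithms, and thus by at most $mv\delta'$.
For $m\ge s$, the factors multiplying $w(C)$ differ by at most 1.
It follows that $\delta'\le\chi\delta'+\sum_{m=s}^bm\rho_m$, with $\chi=v\sum_{m<s}m^2\rho_m$. When $\chi<1$, taking $S=\bar C$ gives
\begin{equation}
|\ln Y(s)|\le\frac{sv}{1-\chi}\sum_{m=s}^bm\rho_m . \label{eq_off}
\end{equation}

For the lattice gas, the algorithm of Ref.~\cite{P22} can now be supplied with error bars:
(i) measure $p_l$ and compute $h(s)$, without normalizing it;
(ii) compute $\hat\theta$ and $Y_+(s)$ from $h$;
(iii) conclude that
\begin{equation}
0\le W(s)+kT\ln[h(s)/V]\le kT\ln Y_+(s),
\end{equation}
exactly at equilibrium, and up to $O(kT\epsilon_b)$ under the conditions of Eq.~(\ref{eq_metaB});
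(iv) for the small sizes where this interval is too wide, count the nuclei in an unbiased run.
Both parts of the profile are on the same absolute scale, so no matching constant is needed.
If step (iv) is omitted, a barrier measured from $s=1$ is too high by $kT\ln Y(1)$, up to the error in Eq.~(\ref{eq_metaA}) at the critical size.

Two solvable cases show how tight Eq.~(\ref{eq_bracket}) is.
At low activity, counting configurations of one and two particles gives $h(1)/V=z-v_1z^2/2+O(z^3)$ and $n(1)/V=z-v_1z^2+O(z^3)$, while $\hat\theta(u)=(1-u)z+O(z^2)$ for $u\le1$.
Both $Y(1)$ and $Y_+(1)$ equal $1+v_1z/2+O(z^2)$, so the upper bound captures the leading correction exactly, for every $d$ and $J$.

Next, take a long ring of sites occupied independently with probability $p$. As $V\to\infty$, $n(s)/V\to(1-p)^2p^s$, and $P_l(s)^{1/V}$ tends to the positive root $y$ of $(1-p)\sum_{m=0}^sp^my^{-m-1}=1$.
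For $p=0.1$ and $s=1,2,3$, these expressions give $Y=1.187$, $1.026$, $1.003$, against $Y_+=1.240$, $1.046$, $1.008$.
Even with independent sites, Eq.~(\ref{eq_h}) is thus off by 19\% for the smallest nuclei, because distinct nuclei cannot touch.

In summary, the conversion of $p_l$ into $p_a$ can be controlled without independence.
For the attractive lattice gas, (i) its error at equilibrium has a definite sign and a bound computed from $p_l$ alone, (ii) both properties carry over to the metastable phase up to a vanishing correction, and (iii) the error at the critical size is exponentially small, uniformly in the volume.
The constants $K$ and $\epsilon_b$ have not been evaluated, so the metastable results are asymptotic in nature.
For bubbles or crystallites in a dense molecular liquid, where the weights do not factorize over nuclei, only the identity (\ref{eq_exact}) is established here.

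\end{document}
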